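\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Factors of strongly irreducible shifts]{Factors of strongly irreducible shifts over arbitrary countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
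\subjclass[2020]{Primary 37B10; Secondary 37B40, 43A07}
\keywords{strongly irreducible subshift, factor map, nonamenable group, tiling, topological entropy}

\begin{document}

\begin{abstract}
We show that if $G$ is any countably infinite group and $X$ is a strongly irreducible $G$-shift on which $G$ acts faithfully, then $X$ factors onto every subshift $Y$ which is a factor of some full shift, provided that $G$ is nonamenable or $h(Y)<h(X)$. We also show that entropy equal to $\log N$ does not guarantee a factor map onto the full shift over $N$ symbols. Such examples exist over every infinite elementary amenable group and, for $N\geq 3$, over every infinite finitely generated amenable group.
\end{abstract}
\maketitle

\section{Introduction}
By theorems of Marcus \cite{M} and Boyle \cite{B}, a $\Z$-shift of finite type (SFT) with entropy at least $\log N$ has the full shift over $N$ symbols as a factor. Over $\Z^d$ one needs a mixing assumption. After work of Johnson and Madden \cite{JM} and Desai \cite{D}, Boyle, Pavlov and Schraudner \cite{BPS} proved that a block gluing shift factors onto every SFT of lower entropy with a safe symbol, and more general targets were treated in \cite{BMP} and \cite{Me}. Huczek and Kopacz \cite{HK} obtained full shift factors of lower entropy for strongly irreducible shifts over amenable groups, assuming that the group has the comparison property and that the shift has certain aperiodic blocks. Both assumptions are now understood: Bland \cite{Bl} showed that the second amounts to faithfulness of the action, and Glasner and Liu \cite{GL} proved that the first always holds. For nonamenable groups entropy is no obstacle. Ornstein and Weiss \cite{OW} mapped the full $2$-shift over the free group onto the full $4$-shift, Seward \cite{S} showed that over any nonamenable group every compact metrizable system is a factor of a subshift over one fixed alphabet, and recently Dong and Dong \cite[Theorem 4.1]{DD} proved that over such a group the full $2$-shift factors onto every full shift.

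In this paper we prove a factor theorem (Theorem \ref{thm:main}) for all countably infinite groups $G$ and all faithful strongly irreducible $G$-shifts $X$. If $G$ is nonamenable, then $X$ factors onto every full shift; this extends the theorem of \cite{HK} to all groups, and that of \cite{DD} from the full $2$-shift to every such $X$. If $G$ is amenable, then $X$ factors onto every subshift of lower entropy which is a factor of some full shift. This is the largest class of targets for which the statement can be true, since $X$ may itself be a full shift. (For full shift targets the amenable case follows from \cite{HK}, \cite{Bl} and \cite{GL} together; our proof does not use comparison.) We also obtain Boyle's lower entropy theorem, over any group, for the contractible SFTs of Poirier and Salo \cite{PoS}.

It remains to ask whether $h(X)=\log N$ is enough. Counterexamples are known among $\Z^d$-SFTs \cite{BS}, and among block gluing ones for $d\geq3$ \cite{PS}, while over $\Z$ the failure of sliding block decoding at full entropy for sofic shifts goes back to Karabed and Marcus \cite{KM}. In Theorem \ref{thm:equal} we give faithful strongly irreducible counterexamples over all infinite elementary amenable groups, all amenable groups with an element of infinite order and, for $N\geq3$, all infinite finitely generated amenable groups. Over some groups they are of finite type. We do not settle the case of equal entropy for strongly irreducible SFTs over $\Z^d$, $d\geq 2$, or for every amenable torsion group.

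\section{Preliminaries}
This section fixes the notation and lists the known facts we rely on. Logarithms have base $2$.

\subsection{Invariance and separation}
The group $G$ is always countably infinite, with neutral element $e$.
\begin{defn}
For finite sets $H\ni e$ and $T\neq\emptyset$ let $T_H=\set{g\in T:Hg\subset T}$. We call $T$ \emph{$(H,\eps)$-invariant} if $\abs{T\setminus T_H}\leq\eps\abs{T}$. A property holds for \emph{sufficiently invariant} sets if for some $H$ and $\eps>0$ it holds for all $(H,\eps)$-invariant sets.
\end{defn}
The group is amenable if $(H,\eps)$-invariant sets exist for all $H$ and $\eps>0$. For given $H$ and $\eps$, a sufficiently invariant $T$ is then large and satisfies $\abs{HT}\leq(1+\eps)\abs T$. If $G$ is nonamenable, there is a finite $S_0\ni e$ with $\abs{S_0A}\geq2\abs A$ for every finite $A\subset G$.

A set $C\subset G$ is \emph{$F$-separated} if the sets $Fc$, $c\in C$, are pairwise disjoint. If $C$ is maximal with this property, then it meets $F^{-1}Fg$ for every $g\in G$.

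\subsection{Symbolic dynamical systems}
For a finite alphabet $\Lambda$, the group acts on the full shift $\Lambda^G$ by $(gx)(h)=x(hg)$. A \emph{subshift} is a nonempty closed invariant set $X\subset\Lambda^G$. We write $\CB_T(X)$ for the set of restrictions of points of $X$ to a finite set $T$, and call them the \emph{blocks} of $X$ with domain $T$. The notation $x(Tg)=B$ means that $x(tg)=B(t)$ for all $t\in T$. A \emph{sliding block code} with window $W\ni e$ is a map $\pi$ for which $\pi(x)(g)$ is a fixed function of $x(Wg)$.

\begin{defn}
Let $D=D^{-1}\ni e$ be finite. Sets $T_1,T_2$ are \emph{apart} if $DT_1\cap T_2=\emptyset$. A subshift $X$ is \emph{strongly irreducible} (with distance $D$) if for all finite $T_1,T_2$ which are apart and all $x_1,x_2\in X$, some $x\in X$ agrees with $x_1$ on $T_1$ and with $x_2$ on $T_2$. It is \emph{faithful} if every $g\neq e$ moves some point of $X$.
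\end{defn}
By induction and compactness, the gluing property extends to any family of sets, finite or not, which are pairwise apart. An element acting trivially on $X$ acts trivially on every factor, so only faithful subshifts can factor onto a full shift with at least two symbols.

If $G$ is amenable, the topological entropy $h(X)$ has the following property \cite{LW}: for every $\eta>0$ and all sufficiently invariant $T$,
\begin{equation}\label{eq:entropy}
2^{(h(X)-\eta)\abs T}\leq\abs{\CB_T(X)}\leq2^{(h(X)+\eta)\abs T}.
\end{equation}
An invariant measure $\nu$ on $X$ has entropy $h(\nu)\leq h(X)$, and the uniform Bernoulli measure is the only invariant measure of entropy $\log N$ on the full shift over $N$ symbols.

\subsection{Quasitilings and tilings}
\begin{defn}
A \emph{tiling} is a partition $\CT=\set{T_c:c\in C}$ of $G$ into finite nonempty \emph{tiles}, indexed by a set $C\subset G$ of \emph{centers}, with only finitely many \emph{shapes} $T_cc^{-1}$. We do not require $c\in T_c$. We represent $\CT$ by the symbolic element $x_\CT$ equal to $T_cc^{-1}$ at $c\in C$ and to $\emptyset$ elsewhere.
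\end{defn}
We use the clopen form of the Ornstein--Weiss quasitiling theorem; see \cite{DH} and \cite[Section 3]{KS}.
\begin{thm}\label{thm:castle}
Let an amenable group $G$ act freely on a zero-dimensional compact metrizable space $\Omega$. For every finite $H\ni e$ and $\delta>0$ there are clopen sets $\Omega_1,\ldots,\Omega_l$ and $(H,\delta)$-invariant sets $A_1,\ldots,A_l$ containing $e$, such that the sets $a\Omega_i$ ($a\in A_i$, $i\leq l$) are pairwise disjoint and their union has measure greater than $1-\delta$ for every invariant probability measure.
\end{thm}
Recall also that if a clopen set $O\subset\Omega$ has measure less than $\delta$ for every invariant probability measure, then $\abs{\set{s\in S:s\omega\in O}}\leq\delta\abs S$ for all sufficiently invariant $S$ and all $\omega\in\Omega$.

\subsection{Two probabilistic facts}
The first is the Lov\'asz local lemma \cite{EL}, extended to countable families by compactness.
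\begin{thm}\label{thm:lll}
Consider countably many events, each determined by finitely many of a family of independent random variables with finite ranges. Suppose each event has probability at most $p$ and shares a variable with at most $d\geq1$ others. If $4pd\leq1$, then for some values of the variables none of the events occurs.
\end{thm}
The second is a moment bound. If $\zeta=\sum_i\zeta_i$ is a finite sum of $2k$-wise independent variables with values in $[0,u]$, then
\begin{equation}\label{eq:moment}
\E(\zeta-\E\zeta)^{2k}\leq \mathrm{const}(k,u)\,(1+\E\zeta)^k.
\end{equation}
Indeed, after expanding the power, the only terms that survive are those in which no centered variable appears exactly once. They involve at most $k$ variables, and $\sum_i\E\abs{\zeta_i-\E\zeta_i}^j\leq u^{j-1}\E\zeta$ for $j\geq2$.

\section{Marker blocks}\label{sec:markers}
We show that a point of $X$ can carry any sufficiently sparse message, using markers of size logarithmic in the number of messages. The layout of the markers (an aperiodic block together with scattered copies of an avoided block) is taken from \cite{HK}. For the use of the local lemma in constructing subshifts over groups, compare \cite{ABT}.

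\begin{thm}\label{thm:marker}
Let $X$ be a faithful subshift, strongly irreducible with distance $D$. Let $E\supset D$ be finite and let $L$ be a maximal $E$-separated set. There is a constant $\kappa$ such that for every $m\geq2$ there are a nonempty set $K\subset G$ with $\abs K\leq\kappa+\log m$ and a sliding block code $\rho:X\to\set{0,1,\ldots,m}^G$ with the following property. If $w\in\set{0,1,\ldots,m}^G$ and the set $C=\set{g:w(g)\neq0}$ is $K^{-1}DK$-separated, then there is $x_w\in X$ such that $\rho(x)=w$ for every $x\in X$ which agrees with $x_w$ on $L\cup KC$.
\end{thm}
\begin{proof}
By faithfulness two different symbols $a,b$ occur in $X$. The proof has four stages, and the first two do not depend on $m$.

\smallskip
(1) \emph{An avoided block.} Let $Z$ be a disjoint union of $n$ right translates of $E^{-1}E$, and fix any $B\in\CB_Z(X)$. Every $Zg$ contains at least $n$ points of $L$. Label the points of $L$ independently and uniformly by $a$ or $b$. For $g\in G$, the event that $zg$ has label $B(z)$ for all $z\in Z$ with $zg\in L$ has probability at most $2^{-n}$. It shares variables with at most $\abs Z^2\leq n^2\abs E^4$ other such events. For large $n$, Theorem \ref{thm:lll} gives a labeling for which none of them occurs. The points of $L$ are pairwise apart, so this labeling extends to some $x_0\in X$. Thus
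\begin{equation}\label{eq:avoid}
\text{if $x$ agrees with $x_0$ on $L\cap Zg$, then $x(Zg)\neq B$.}
\end{equation}

(2) \emph{An aperiodic block.} Let $P=Z^{-1}DZ$, a symmetric set containing $e$. The sets $s^{-1}Ps$, $s\in G$, have the same finite cardinality. By the infinite $\Delta$-system lemma there are an infinite $\Sigma\subset G$ and a finite $Q$ such that $s^{-1}Ps\cap s'^{-1}Ps'=Q$ for all distinct $s,s'\in\Sigma$.

For each $p\neq e$ there are $z_p\in G$ and $x\in X$ with $x(z_p)\neq x(z_pp)$. For $p\in D$ this is faithfulness, and for $p\notin D$ strong irreducibility lets us take $z_p=e$. Hence all the $z_p$ lie in one finite set $Z_0$. Given $q\neq e$ and $s\in G$, take $p=sqs^{-1}$ and translate by $s$. We get $t=z_ps\in Z_0s$ and a point of $X$ with different symbols at $t$ and $tq$. Since $s$ is arbitrary, the pairs $\set{t,tq}$ for the various $q\in Q\setminus\set e$ can be chosen pairwise apart. Gluing them gives a block $M_0$ of $X$, with domain $K_0$, such that for every $q\in Q\setminus\set e$ there is $t$ with $t,tq\in K_0$ and $M_0(t)\neq M_0(tq)$.

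\smallskip
(3) \emph{The markers.} Let $R$ consist of $\lceil\log m\rceil$ points which are pairwise apart and apart from $K_0$. Put $K_1=K_0\cup R$ and $U=Z^{-1}DK_1$. Choose $s_1,\ldots,s_5\in\Sigma$ in turn, so that $s_k$ is not a product of at most five elements of
\[U\cup U^{-1}\cup P\cup\set{s_j^{\pm1}:j<k}.\]
Then $K_1,Zs_1,\ldots,Zs_5$ are pairwise apart. Their union $K$ has at most $\kappa+\log m$ elements, where $\kappa=\abs{K_0}+5\abs Z+1$. Let $M_1,\ldots,M_m\in\CB_K(X)$ be blocks which equal $M_0$ on $K_0$, carry $B$ on each $Zs_i$, and are pairwise different on $R$.

We claim that \emph{for every $g\notin Q$, at least one of the sets $Zs_ig$ is disjoint from $DK$.} If $Zs_ig$ meets $DK$, then one of three things happens.
\begin{itemize}
\item We have $s_ig\in U$. This holds for at most one $i$, since otherwise $s_i\in UU^{-1}s_j$ for some $j<i$.
\item We have $s_ig\in Ps_i$, that is, $g\in s_i^{-1}Ps_i$. This holds for at most one $i$, since $g\notin Q$.
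\item We have $s_ig\in Ps_j$ for some $j\neq i$. Take such a pair $(i,j)$ with $i$ least, and another one $(i',j')$ with $i'>i$. Then $s_i^{-1}ps_j=s_{i'}^{-1}p's_{j'}$ for some $p,p'\in P$. If $j=j'$, then $s_{i'}=p'p^{-1}s_i$, which was excluded. If the largest of the four indices appears only once, solving for the corresponding element again gives an excluded product. The only remaining possibility is $i'=j$. So this case holds for at most two values of $i$.
\end{itemize}
This accounts for at most four of the five indices, which proves the claim.

\smallskip
(4) \emph{The code.} Put $\rho(x)(g)=j$ if $x(Kg)=M_j$ with $1\leq j\leq m$, and $\rho(x)(g)=0$ if there is no such $j$. Let $w$ and $C$ be as in the statement. By separation, each $Kg$ meets at most one of the sets $DKc$, $c\in C$. In particular the sets $Kc$ and $L\setminus DKC$ are pairwise apart. So there is $x_w\in X$ which agrees with $x_0$ on $L\setminus DKC$ and has $x_w(Kc)=M_{w(c)}$ for $c\in C$.

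Let $x$ agree with $x_w$ on $L\cup KC$. Clearly $\rho(x)=w$ on $C$. Suppose $\rho(x)(g)\neq0$ for some $g\notin C$. Then $x(Zs_ig)=B$ for each $i$, so by \eqref{eq:avoid} each $Zs_ig$ meets $DKC$. Hence all five sets meet the same $DKc$, and by the claim $q=gc^{-1}\in Q\setminus\set e$. For the corresponding $t$ from stage (2) we get $M_0(t)=x(tg)=x(tqc)=M_0(tq)$, a contradiction.
\end{proof}

\section{Tilings carried by markers}\label{sec:tilings}
In the amenable case the message will be a tiling. We need one whose description occupies only a small part of each tile. We build it by regrouping the pieces of a quasitiling at random, with so little randomness that the markers can record all of it.

\begin{thm}\label{thm:tiling}
Let $G$ be amenable and let $X$ be a faithful subshift, strongly irreducible with distance $D$. For every finite $H\ni e$ and $\eps\in(0,1)$ there are a tiling $\CT$, a set $J\subset G$, a point $x_*\in X$ and a sliding block code $\tau$ on $X$ such that:
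\begin{enumerate}
\item every tile $T$ is $(H,\eps)$-invariant and satisfies $\abs{T\cap DJ}\leq\eps\abs T$;
\item $\tau(x)=x_\CT$ for every $x\in X$ which agrees with $x_*$ on $J$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\delta=\eps/65$.

\smallskip
(1) \emph{Atoms.} For $q\neq e$ let $\Omega^q$ be the set of $\omega^q\in\set{0,1,2}^G$ with $\omega^q(qg)\neq\omega^q(g)$ for all $g$. This is a subshift on which $q$ has no fixed point, so $G$ acts freely on $\Omega=\prod_{q\neq e}\Omega^q$. Apply Theorem \ref{thm:castle} to $\Omega$, $H$ and $\delta$, and let $U=\bigcup_iA_i$. The clopen sets $\Omega_i$ depend only on the coordinates $\omega^q$ with $q$ in some finite symmetric set $W\subset G\setminus\set e$.

Each $\omega\in\Omega$ determines a partition of $G$ into \emph{atoms}. These are the sets $A_ir$ with $r\omega\in\Omega_i$, and the singletons $\set r$ of all remaining points. We call $r$ the \emph{root} of the atom. Let $\CE_0$ be the set of points which lie in none of the interiors $(A_i)_Hr$ of atoms of the first kind. Then $g\in\CE_0$ if and only if $g\omega$ lies in a fixed clopen set, whose measure is less than $2\delta$ for every invariant probability measure.

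\smallskip
(2) \emph{Parameters.} Fix a finite $E\supset D$ with $\abs E\geq\abs D/\delta$ and a maximal $E$-separated set $L$. Let $S$ be a sufficiently invariant set and $n=\abs S$; all objects chosen so far are independent of $S$. Apply Theorem \ref{thm:marker} with $m=n^{209}$ to get $K$ and $\rho$, so that $\abs K=O(\log n)$. Put
\[F=S^{-1}DK\cup K^{-1}DK,\qquad V=F^{-1}F,\]
and let $C$ be a maximal $F$-separated set. For large $n$ we have $n\leq\abs F\leq n^2$ and $\abs V\leq n^4$. Let $J=L\cup KC$, and call the points of $\CE=\CE_0\cup DJ$ \emph{exceptional}.

If $S$ is sufficiently invariant, then for all $\omega\in\Omega$ and $h\in G$
\[\abs{Sh\cap\CE_0}\leq2\delta n,\qquad \abs{Sh\cap DL}\leq\frac{\abs D\abs{EDS}}{\abs E}\leq2\delta n,\qquad\abs{Sh\cap DKC}\leq\abs{DK}\leq\delta n.\]
The last estimate holds because $Sh$ meets at most one set $DKc$. The atoms with roots in $Sh$ cover $S_{U^{-1}}h$ and are contained in $USh$. We may therefore also assume that
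\begin{equation}\label{eq:mass}
\parbox{0.8\textwidth}{the atoms with roots in $Sh$ contain in total between $n/2$ and $2n$ points, of which at most $6\delta n$ are exceptional.}
\end{equation}

(3) \emph{Cells and the choice of $\omega$.} Order $V$ linearly, with the elements of $F$ first. For $g\in G$ let $c(g)$ be the $c\in C$ for which $gc^{-1}$ belongs to $V$ and comes earliest. The \emph{cells} $\Pi_c=\set{g:c(g)=c}$ partition $G$, and $Fc\subset\Pi_c\subset Vc$. Since $\abs{VWV}<n^9$ for large $n$, there is a coloring $\alpha$ of $C$ with $n^9$ colors such that $\alpha(c)\neq\alpha(c')$ whenever $c'\in VWVc$ and $c'\neq c$. Put
\[\chi(g)=\big(\alpha(c(g)),\,gc(g)^{-1}\big).\]
Then $\chi(qg)\neq\chi(g)$ for $q\in W$: the second coordinates differ if $c(qg)=c(g)$, and the first ones differ otherwise.

For $q\in W$ define $\omega^q\in\Omega^q$ by going through the finitely many values of $\chi$ in a fixed order, giving each $g$ the least symbol not already given to $qg$ or $q^{-1}g$. For $q\notin W$ choose $\omega^q\in\Omega^q$ arbitrarily. From now on we use the atoms of this $\omega$. They are determined by $C$ and $\alpha$ through a local rule.

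\smallskip
(4) \emph{Regrouping.} Take a prime $p$ with $n^4\leq p\leq2n^4$, an injection $\iota:V\to\mathbb F_p$, and a map $\theta:\mathbb F_p\to S$ whose fibers differ in size by at most one. For $c\in C$ let $f_c$ be independent, uniformly random polynomials over $\mathbb F_p$ of degree less than $40$. Set
\[\sigma(g)=\theta\big(f_{c(g)}(\iota(gc(g)^{-1}))\big)\in S.\]
By Lagrange interpolation the variables $\sigma(g)$ are $40$-wise independent. Each takes each value in $S$ with probability between $1/(2n)$ and $2/n$. Let $T_c$ be the union of the atoms whose roots $r$ satisfy $\sigma(r)^{-1}r\in\Pi_c$. The sets $T_c$ partition $G$, and $T_c\subset USVc$.

A root $r$ can be sent to $h$ only if $r\in Sh$. Summing over $h\in\Pi_c$ and using \eqref{eq:mass}, we get
\[\tfrac14\abs{\Pi_c}\leq\E\abs{T_c}\leq4\abs{\Pi_c},\qquad\E\abs{T_c\cap\CE}\leq12\delta\abs{\Pi_c}.\]
Both $\abs{T_c}$ and $\abs{T_c\cap\CE}$ are sums of $40$-wise independent variables with values in $[0,\abs U]$, and $\abs{\Pi_c}\geq n$. By \eqref{eq:moment} and Markov's inequality, the event
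\[\abs{T_c}<\tfrac15\abs{\Pi_c}\quad\text{or}\quad\abs{T_c\cap\CE}>13\delta\abs{\Pi_c}\]
has probability $O(n^{-20})$, with a constant depending only on $\abs U$ and $\delta$. It is determined by the $f_{c'}$ with $c'\in VSVc$, so it shares variables with at most $\abs{VSV}^2\leq n^{18}$ other such events. For large $n$, Theorem \ref{thm:lll} gives polynomials for which none of these events occurs. Then $\CT=\set{T_c:c\in C}$ is a tiling with $\abs{T\cap\CE}\leq\eps\abs T$ for every tile. A tile is a union of atoms, so $T\setminus T_H\subset\CE_0$. This proves the first assertion.

\smallskip
(5) \emph{Recording the tiling.} There are at most $n^9p^{40}\leq m$ possible pairs $(\alpha(c),f_c)$, which we identify with elements of $\set{1,\ldots,m}$. Let $w(c)=(\alpha(c),f_c)$ on $C$ and $w=0$ elsewhere, and take $x_*=x_w$ from Theorem \ref{thm:marker}. The cells, $\chi$, the atoms, $\sigma$ and the tiles were obtained from $w$ by rules of bounded range which commute with translations. Hence $x_\CT$ is the image of $w$ under a sliding block code, whose local rule we extend arbitrarily to blocks not occurring in $w$. Its composition with $\rho$ is the required $\tau$.
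\end{proof}

\section{Constructing the factor map}\label{sec:main}
\begin{thm}\label{thm:main}
Let $G$ be a countably infinite group, $X$ a faithful strongly irreducible $G$-shift, and $Y\subset\Delta^G$ a subshift. If $G$ is amenable, assume that $h(Y)<h(X)$.
\begin{enumerate}
\item If $Y$ is a factor of some full shift, then $Y$ is a factor of $X$. In particular, $X$ factors onto the full shift over $N$ symbols whenever $G$ is nonamenable or $\log N<h(X)$.
\item In any case, there is a sliding block code $X\to\Delta^G$ whose image contains $Y$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\psi:\Gamma^G\to\Delta^G$ be a sliding block code between full shifts with $Y\subset\psi(\Gamma^G)$. We will find a sliding block code $\varphi:X\to\Gamma^G$ with $Y\subset\psi(\varphi(X))$. Taking $\psi$ onto $Y$ then gives (1), and taking the identity gives (2). The plan is as follows.
\begin{itemize}
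\item If $G$ is nonamenable, each element of $G$ can be assigned its own marker, which stores one output symbol and the place where it belongs. The cost of naming the place grows much more slowly than the capacity of a marker.
\item If $G$ is amenable, the markers store only a tiling. The output is stored in the tiles, using an error-correcting code, so that the markers and the gaps needed for gluing do no harm.
\end{itemize}

\emph{The nonamenable case.} We make $\varphi$ onto $\Gamma^G$. (The proof in \cite{DD} for the full $2$-shift also combines expansion with a local decoding rule.) Apply Theorem \ref{thm:marker} with $E=D$ and a large $m$. Put $F=K^{-1}DK$ and $V=F^{-1}F$, and let $C$ be a maximal $F$-separated set. With $S_0$ the doubling set from the preliminaries, let
\[k=\lceil\log\abs V\rceil,\qquad S=VS_0^k.\]
Every finite $A'$ is contained in $V(VA'\cap C)$. Taking $A'=S_0^kA$, we get for every finite $A\subset G$
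\[\abs{SA\cap C}\geq\frac{\abs{S_0^kA}}{\abs V}\geq\abs A.\]
By Hall's marriage theorem there is an injection $\iota:G\to C$ with $\iota(g)\in Sg$. Moreover
\[\abs S\leq\abs V(2\abs V)^{\log\abs{S_0}},\qquad\abs V\leq\abs D^2(\kappa+\log m)^4,\]
so $\abs S$ is bounded by a polynomial in $\log m$. Fix $m$ so large that $\abs S\abs\Gamma\leq m$, and identify $S\times\Gamma$ with a subset of $\set{1,\ldots,m}$.

Define $\varphi(x)(g)=a$ if there is exactly one pair $(s,a)\in S\times\Gamma$ with $\rho(x)(sg)=(s,a)$. Otherwise let $\varphi(x)(g)$ be a fixed symbol. Given $z\in\Gamma^G$, set $w(\iota(g))=(\iota(g)g^{-1},z(g))$ for $g\in G$, and $w=0$ outside $\iota(G)$. The support of $w$ lies in $C$, so $\rho(x_w)=w$. If $w(sg)=(s,a)$, then $sg=\iota(g')$ for some $g'$ with $s=\iota(g')g'^{-1}$, which forces $g'=g$. Hence $\varphi(x_w)=z$.

\smallskip
\emph{The amenable case.} Let $W$ be a window of $\psi$, let $\Lambda$ be the alphabet of $X$, and put $\eta=(h(X)-h(Y))/4$. A Hamming ball of radius $4\eps\abs A$ in $\Lambda^A$ has at most $2^{\beta(\eps)\abs A}$ elements, where $\beta(\eps)\to0$ as $\eps\to0$. Choose $H\supset D\cup WW^{-1}$ and $\eps>0$ so that $\beta(\eps)+\eps\log\abs\Gamma\leq2\eta$ and \eqref{eq:entropy} holds, for both $X$ and $Y$, on all $(H,\eps)$-invariant sets. Take $\CT$, $J$, $x_*$ and $\tau$ from Theorem \ref{thm:tiling}.

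Let $A$ be a shape of $\CT$. Call two blocks in $\Gamma^A$ equivalent if they agree outside $A_{WW^{-1}}$ and $\psi$ gives them the same image on $A_W$. Let $\CR_A$ contain one representative of each class whose image is a block of $Y$. (Representatives of this kind are used in \cite{BMcP} to find covers of small entropy.) Let $\CC_A\subset\CB_A(X)$ be a maximal family of blocks with pairwise Hamming distances greater than $4\eps\abs A$. Then
\[\abs{\CR_A}\leq\abs\Gamma^{\eps\abs A}2^{(h(Y)+\eta)\abs A}\leq2^{(h(X)-\eta-\beta(\eps))\abs A}\leq\abs{\CC_A},\]
so we can assign to each $R\in\CR_A$ its own \emph{codeword} in $\CC_A$.

To define $\varphi(x)(g)$, look for pairs $(A,c)$ such that $A$ is a shape of $\CT$, $\tau(x)(c)=A$ and $g\in Ac$. If there is exactly one, and $x(Ac)$ is within distance $2\eps\abs A$ of the codeword of some (necessarily unique) $R\in\CR_A$, put $\varphi(x)(g)=R(gc^{-1})$. In all other cases use a fixed symbol. This is a sliding block code.

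Let $y\in Y$, and choose $z\in\Gamma^G$ with $\psi(z)=y$. On every tile of $\CT$ replace the block of $z$ by its representative, and call the result $z'$. Then $\psi(z')=y$. Indeed, if $Wg$ lies in one tile, the output at $g$ is unchanged by the definition of equivalence. Otherwise $Wg$ misses $T_{WW^{-1}}$ for every tile $T$, so $z'=z$ on $Wg$.

The set $J$ and the sets $T_D\setminus DJ$, $T\in\CT$, are pairwise apart. So there is $x\in X$ which agrees with $x_*$ on $J$, and agrees on each $T_D\setminus DJ$ with the codeword of the block of $z'$ on $T$. Then $\tau(x)=x_\CT$, and on each tile $T$ the point $x$ differs from the codeword in at most $2\eps\abs T$ places. Hence $\varphi(x)=z'$ and $\psi(\varphi(x))=y$.
\end{proof}

Following \cite{PoS}, call $Y$ \emph{contractible} if there is a sliding block code $\set{0,1}^G\times Y\times Y\to Y$ which returns its second argument when the first is identically $0$, and its third argument when the first is identically $1$. Poirier and Salo prove that a contractible SFT $Y\subset\Delta^G$ is a factor of a subshift $X$ as soon as there are a sliding block code $X\to Y$ and a sliding block code $X\to\Delta^G$ whose image contains $Y$. Part (2) of the theorem supplies the latter.
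\begin{cor}
Let $X$ and $Y$ be as in Theorem \ref{thm:main}, with $Y$ a contractible SFT. Then $X$ factors onto $Y$ if and only if there is a sliding block code from $X$ into $Y$.
\end{cor}

\begin{cor}
If $G$ is nonamenable, then a faithful strongly irreducible $G$-shift $X$ factors onto $\Omega^G$ for every nonempty compact metrizable space $\Omega$. Every continuous action of $G$ on such a space is a factor of a subshift of $X$.
\end{cor}
\begin{proof}
We use Tim\'ar's iteration, as presented in \cite{S}. Let $(\pi_0,\pi_1)$ map $\set{0,1}^G$ onto its square. The map $z\mapsto(\pi_0\pi_1^jz)_{j\geq0}$ has dense image, so it is onto $(\set{0,1}^{\mathbb N})^G$. Now $X$ factors onto $\set{0,1}^G$, and $\Omega$ is a continuous image of $\set{0,1}^{\mathbb N}$. Finally, an action on $\Omega$ embeds in $\Omega^G$ by $\omega\mapsto(g\omega)_{g\in G}$.
\end{proof}

\begin{rem}
For $G=\Z^d$, part (1) of Theorem \ref{thm:main} also holds for block gluing $X$, which extends the main theorem of \cite{BMP} to all factors of full shifts. Consider the SFT with $j$ nonzero symbols in which, along the first coordinate direction, any two nonzero symbols are separated by at least $k$ zeros. It is faithful and strongly irreducible, has a safe symbol, and has entropy $\log\lambda$, where $\lambda^k(\lambda-1)=j$. These entropies are dense in $[0,\infty)$, so one lies strictly between $h(Y)$ and $h(X)$. The corresponding SFT is a factor of $X$ by \cite{BPS}, and it factors onto $Y$ by Theorem \ref{thm:main}.
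\end{rem}

\section{Equal entropy}\label{sec:equal}
We now show that the strict inequality in Theorem \ref{thm:main} cannot be relaxed, even for full shift targets.
\begin{thm}\label{thm:equal}
Let $G$ be amenable and $N\geq2$. Assume one of the following:
\begin{enumerate}
\item[(a)] $G$ has an element of infinite order;
\item[(b)] $G$ is finitely generated and $N\geq3$;
\item[(c)] $G$ is locally finite, or has a finite normal subgroup of order at least $3$.
\end{enumerate}
Then there is a faithful strongly irreducible $G$-shift of entropy $\log N$ which does not factor onto the full shift over $N$ symbols. In case \textup{(c)} it can be chosen of finite type.
\end{thm}
Elementary amenable torsion groups are locally finite \cite{Ch}, so (a) and (c) cover all infinite elementary amenable groups.

Call a symbol $o$ \emph{separating} for $X$ if the constant point $o$ lies in $X$ and there is a finite $V\ni e$ with the following property. If $T$ is finite, $x\in X$ equals $o$ on $VT\setminus T$, and $y\in X$ equals $o$ outside $T$, then the point equal to $y$ on $T$ and to $x$ elsewhere lies in $X$. The next lemma is a variant of Moore's Garden of Eden argument, with the counting done as in \cite{CC}.

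\begin{lem}\label{lem:moore}
Let $G$ be amenable, let $X\subset\Lambda^G$ be strongly irreducible with a separating symbol $o$, and let $\pi$ be a sliding block code with $h(\pi(X))=h(X)$. Then $h(\pi\nu)=h(\nu)$ for every invariant measure $\nu$ on $X$. In particular, if $h(X)=h(\nu)=\log N$ and $\pi$ is onto the full shift over $N$ symbols, then $\nu\set{x:\pi(x)(e)=a}=1/N$ for each symbol $a$.
\end{lem}
\begin{proof}
Let $W$ be a window of $\pi$. We first show that $\pi$ is injective on points equal to $o$ outside a finite set. Suppose $y\neq y'$ equal $o$ outside a finite $T$ and have the same image. Put $U=VT\cup WW^{-1}T$. Replacing an occurrence of $y(U)$ by $y'(U)$ keeps a point in $X$ and does not change its image. Let $C$ be a maximal $DU$-separated set. Then every point of $\pi(X)$ has a preimage $x$ with $x(Uc)\neq y(U)$ for all $c\in C$.

For a sufficiently invariant $F$, list the $c\in C$ with $DUc\subset F$ as $c_1,\ldots,c_k$; we have $k\geq\abs F/(2\abs{DU}^2)$. Let $\CB^j$ be the set of blocks in $\CB_F(X)$ which avoid $y(U)$ at $c_1,\ldots,c_j$. By strong irreducibility, any block in $\CB^{j-1}$ can be changed within $DUc_j$ to a block in $\CB^{j-1}\setminus\CB^j$. This map is at most $\abs\Lambda^{\abs{DU}}$-to-one. Therefore
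\[\abs{\CB_{F_W}(\pi(X))}\leq\abs{\CB^k}\leq\big(1-\abs\Lambda^{-\abs{DU}}\big)^k\abs{\CB_F(X)},\]
which gives $h(\pi(X))<h(X)$, a contradiction.

Now extend each $B\in\CB_F(X)$ to a point $x_B\in X$ equal to $o$ outside $DF$. The block $B$ is determined by $\pi(x_B)$, hence by the image of $B$ on $F_W$ together with the symbols of $\pi(x_B)$ on $W^{-1}DF\setminus F_W$. So along a F\o lner sequence, the map induced by $\pi$ from blocks on $F$ to blocks on $F_W$ is at most $2^{o(\abs F)}$-to-one. This gives $h(\pi\nu)\geq h(\nu)$, and the reverse inequality always holds. In the last situation of the lemma, $\pi\nu$ must be the uniform Bernoulli measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
(a) We construct a measure of maximal entropy for which no clopen set has measure $1/N$. Take $\xi_j\in\set{0,1}$, $j\geq1$, with $\xi_j=0$ for $j\equiv1$ and $\xi_j=1$ for $j\equiv2\pmod3$. Put
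\[k_{2j-1}=N-1-\xi_j,\qquad k_{2j}=N-1+N\xi_j.\]
Then
\[\sum_{n\geq1}k_nN^{-n}=1,\qquad\ell:=\sum_{n\geq1}nk_nN^{-n}=\frac N{N-1}+\sum_{j\geq1}\xi_jN^{1-2j}.\]
Choose the remaining $\xi_j$ so that $\ell$ is transcendental. We next pick sets $C_n\subset\set{1,\ldots,2N-1}$ with $\abs{C_n}=k_n$ and $1\in C_1$. For $n\equiv4\pmod6$ the set $C_n$ necessarily contains all $2N-1$ symbols. Write $\beta_a=\sum_{n:a\in C_n}N^{-n}$, so that $\sum_a\beta_a=1$.

For $a=2,\ldots,2N-1$ reserve disjoint infinite sets $I_a$ of integers $n\equiv2\pmod6$, and fix all other $C_n$ arbitrarily. For $n\in I_a$ let $C_n$ consist of $N-2$ fixed symbols other than $1$ and $a$, together with either $1$ or $a$. The choices on $I_a$ affect only $\beta_1$ and $\beta_a$, and give uncountably many values of $\beta_a$. So we can make $\ell,\beta_2,\ldots,\beta_{2N-1}$ algebraically independent over $\Q$.

Let $X_0\subset\set{*,1,\ldots,2N-1}^\Z$ be defined by the rule that if $x(i)$ and $x(i+n)$ are consecutive symbols other than $*$, then $x(i+n)\in C_n$. Any left half of a point of $X_0$ can be joined to any right half across a gap of at least $11$ places. To do so, add at most five stars to each half so that the relevant distances $n$ become congruent to $4$ modulo $6$, and fill the rest with the symbol $1$. Doing this from left to right shows that $X_0$ is strongly irreducible.

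Let $\mu$ be the stationary law of a concatenation of independent words, where $*^{n-1}a$ has probability $N^{-n}$ for $a\in C_n$. Consider a block of $X_0$ on an interval, which begins with $*^ia$ and ends with $a'*^j$, where $a,a'\neq*$ are at distance $r\geq0$. Its measure is
\[\frac1\ell\Big(\sum_{n>i,\ a\in C_n}N^{-n}\Big)N^{-r}\Big(\sum_{n>j}k_nN^{-n}\Big).\]
The first sum lies in $\beta_a+\Q$ and the second is rational. The measure of a block of stars is $1$ minus a sum of such numbers. So on clopen sets $\mu$ takes values in the ring
\[\mathcal A=\Z+\ell^{-1}\Q[\beta_2,\ldots,\beta_{2N-1},\ell^{-1}],\]
and $\mathcal A\cap\Q=\Z$ by algebraic independence. The formula also shows that blocks of length $n$ other than $*^n$ have measure between two positive constant multiples of $N^{-n}$, and clearly $\mu[*^n]=O(N^{-n})$. Hence $X_0$ has $O(N^n)$ blocks of length $n$, and $h(\mu)=\log N$.

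Let $t\in G$ have infinite order, and let $X$ consist of all $x$ with $(x(t^ig))_{i\in\Z}\in X_0$ for every $g\in G$. It is strongly irreducible. It is faithful, as it contains a point with exactly one symbol other than $*$. The symbol $1$ is separating, with $V=\set{t^{-1},e,t}$. Let $\nu$ be the product of copies of $\mu$ over the cosets $\langle t\rangle g$; this is an invariant measure on $X$. A F\o lner set $F$ splits into $o(\abs F)$ intervals of these cosets, so $h(X)\leq\log N$. The Shannon entropy of $\mu$ on any $n$ coordinates is at least $nh(\mu)$, so $h(\nu)\geq\log N$. Thus both entropies equal $\log N$. On clopen sets $\nu$ takes values in $\mathcal A$, which does not contain $1/N$. By Lemma \ref{lem:moore} there is no factor map.

\smallskip
(b) We construct uncountably many candidates and apply Baire's theorem. Let $V\ni e$ be a finite symmetric generating set, and join $g$ to $vg$ for $v\in V$. There is a F\o lner sequence of connected sets $\gamma_n$ of increasing prime cardinalities. Indeed, a $(V,\eps)$-invariant set has a $(V,\eps)$-invariant component, and we can add a vanishing proportion of points to reach a prime. The group $\set{g:\gamma_ng=\gamma_n}$ acts freely on $\gamma_n$, so it is trivial unless $\gamma_n$ is a coset of it. The latter is impossible once $\gamma_n$ contains a set $Vg$, which we may assume. By the law of large numbers we can choose $u_n\in\set{1,\ldots,N-1}^{\gamma_n}$ in which the frequency of each block tends to its uniform probability.

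Let $\Lambda=\set{0,1,\ldots,N-1,*}$. A \emph{cluster} of $x\in\Lambda^G$ is a connected component of $\set{g:x(g)\neq0}$. For $\xi\in\set{0,1}^{\mathbb N}$ give each finite connected set one \emph{forbidden} labeling. On right translates of $\gamma_n$ with $\xi_n=1$ it is the translate of $u_n$, and on all other sets it is the constant $1$. Let $X_\xi$ be the subshift in which each cluster consists only of stars or has no stars, and no finite cluster carries its forbidden labeling.

The symbol $0$ is separating, and a point with a single star shows that $X_\xi$ is faithful. It is strongly irreducible with $D=V^3$. To glue $x_1$ on $T_1$ with $x_2$ on $T_2$, keep $x_i$ on $VT_i$ and put $0$ elsewhere. A cluster with a forbidden labeling must then have a point outside $T_1\cup T_2$, where we change the label to another element of $\set{1,\ldots,N-1}$.

Let $\Phi_\xi:\set{0,\ldots,N-1}^G\to X_\xi$ fill with stars every finite cluster with a forbidden labeling. This map is Borel, equivariant and injective, so the image $\mu_\xi$ of the uniform measure has entropy $\log N$. Exactly $N^{\abs F}$ points of $X_\xi$ vanish outside a finite set $F$, so by strong irreducibility $h(X_\xi)=\log N$ too.

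Fix a sliding block code $\pi:\Lambda^G\to\set{0,\ldots,N-1}^G$ with window $W$ which maps at least one $X_\xi$ onto the full shift. Let $a$ be its output on the constant point $1$, and let $O=\set{x:\pi(x)(e)=a}$. The uniform measure on $\set{1,\ldots,N-1}^G\subset X_\xi$ has positive entropy, so by Lemma \ref{lem:moore} it gives $O$ some measure $b<1$. By the same lemma, every $\xi$ for which $\pi$ maps $X_\xi$ onto the full shift belongs to
\[\Xi_\pi=\set{\xi:\mu_\xi(O)=1/N}.\]
This set is closed, because the probability that $W$ meets a finite cluster of size at least $k$ tends to $0$ with $k$.

Let $\xi,\xi'$ differ only in that $\xi_n=0$ and $\xi'_n=1$. Exchanging the labelings $1$ and $u_n$ on all clusters which are translates of $\gamma_n$ preserves the uniform measure. Hence $\mu_{\xi'}$ is the image of $\mu_\xi$ under the map which relabels by $1$ all such clusters labeled $u_n$. Each translate of $\gamma_n$ is one of these clusters with the same probability $p_n>0$. For $(1-b+o(1))\abs{\gamma_n}$ of the translates containing $W$, the relabeling changes the output at $e$ to $a$, and for the other translates containing $W$ the output is unchanged. Only $o(\abs{\gamma_n})$ translates meet $W$ without containing it. Therefore
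\[\mu_{\xi'}(O)-\mu_\xi(O)\geq p_n\abs{\gamma_n}(1-b-o(1))>0\]
for large $n$. So $\Xi_\pi$ has empty interior. There are countably many codes $\pi$, and every sliding block code on $X_\xi$ extends to $\Lambda^G$. Any $\xi$ outside all the $\Xi_\pi$ gives the required example.

\smallskip
(c) Let $H$ be a finite subgroup of order at least $3$, normal unless $G$ is locally finite. Let $\Lambda$ have $k=N^{\abs H}-\abs H$ symbols; note that $k>N$ and $k\geq\abs H$. Let $\mathcal P\subset\Lambda^H$ consist of the $k$ constant blocks and the $\abs H$ translates of one injective block. Put
\[X=\set{x\in\Lambda^G:x(Hg)\in\mathcal P\text{ for all }g\in G}.\]
The cosets $Hg$ are filled independently, each in $N^{\abs H}$ ways. So $X$ is a strongly irreducible SFT of entropy $\log N$, and every symbol is separating with $V=H$. A point which is injective on $H$ and constant on each other coset has trivial stabilizer, so $X$ is faithful. Suppose $\pi$ maps $X$ onto the full shift over $N$ symbols.

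If $H$ is normal, the points of $X$ fixed by $H$ are those which are constant on each coset, and they carry an invariant measure of entropy $(\log k)/\abs H$. Its image is carried by the points of the full shift fixed by $H$, so it has entropy at most $(\log N)/\abs H$. This contradicts Lemma \ref{lem:moore}.

If $G$ is locally finite, take a finite subgroup $H'$ containing $H$ and a window of $\pi$. Then $\pi$ induces a surjection from $\CB_{H'}(X)$ onto $\set{0,\ldots,N-1}^{H'}$. Both sets have $N^{\abs{H'}}$ elements, so this is a bijection. But it sends $k>N$ constant blocks to constant blocks, a contradiction.
\end{proof}

\end{document}
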